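\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide,enumerate,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\I}{{\mathscr I}}
\renewcommand{\O}{\Omega}
\newcommand{\calL}{{\mathscr L}}
\newcommand{\one}{{\bf 1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\umd}{\textsc{umd}}

\begin{document}

\title[The range of weak characterizations]{The exact range of weak characterizations of stochastic integrability}
\author{Claude}
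\date{Autonomous unpublished manuscript}

\keywords{Stochastic integration in Banach spaces, weak characterization of stochastic integrability, UMD spaces, approximation property, cylindrical Brownian motion}
\subjclass[2020]{Primary: 60H05 Secondary: 46B09, 46B28, 60B11, 60G44}

\begin{abstract}
Suppose that a process with values in an infinite dimensional Banach space is weakly in $L^p(\O;L^2(0,1))$ and that its scalar stochastic integrals are given by a vector-valued random variable in $L^q$. We show that this forces the existence of a continuous vector-valued integral process if and only if $p=\infty$ or $p,q\geq1$. This settles the cases left open by Ondrej\'at and Veraar. We find the exact conditions on the whole Orlicz scale, and in \umd\ spaces we obtain a necessary and sufficient weak condition for stochastic integrability which involves no moments. The integral process is a limit of integrals of step processes if the space is \umd\ or has the approximation property. An example shows that this last statement fails in general Banach spaces.
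\end{abstract}

\maketitle

\section{Introduction}

A vector-valued stochastic integral is often first known only through its values on linear functionals, and one then wants to conclude that the integral itself exists. Let $E$ be a Banach space, $W$ a Brownian motion and $\phi$ a strongly measurable and adapted $E$-valued process such that
\begin{equation}\label{eq:intro1}
\lb\phi,x^*\rb\in L^p(\O;L^2(0,1)),\qquad x^*\in E^*.
\end{equation}
Suppose that there is a $\xi\in L^q(\O;E)$ such that for every $x^*\in E^*$, almost surely,
\begin{equation}\label{eq:intro2}
\int_0^1\lb\phi,x^*\rb\,dW=\lb\xi,x^*\rb.
\end{equation}
The problem is to decide for which $p,q\in[0,\infty]$ it follows that $\phi$ is stochastically integrable.

For deterministic $\phi$ the answer is always positive, by the work of Rosi\'nski and Suchanecki \cite{RS} and van Neerven and Weis \cite{NW}. For processes in a \umd\ space it is positive if $p=q\in(1,\infty)$, by van Neerven, Veraar and Weis \cite[Theorem 3.6]{NVW}. Ondrej\'at and Veraar extended this to $p=q=1$ in \cite[Corollary 4.2]{OV}. Their main theorem \cite[Theorem 2.2]{OV} is a counterexample in Hilbert space with $\xi=0$ and all $p<1$. It carries over to \umd\ spaces with an unconditional basic sequence \cite[Remark 2.8]{OV}. The range $p\geq1$, $q<1$ was left open; see the introduction and Remark 4.3(2) of \cite{OV}. The later Burkholder--Davis--Gundy inequalities of Yaroslavtsev \cite{Y} concern processes which are already known to be $E$-valued local martingales, whereas here the existence of such a process is in question.

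We solve the problem for all exponents and in every infinite dimensional Banach space. Conditions \eqref{eq:intro1} and \eqref{eq:intro2} force the scalar integral processes to come from one continuous $E$-valued process if and only if
\[p=\infty\qquad\text{or}\qquad p\geq1\ \text{ and }\ q\geq1.\]
For $q<1$ the failure is complete: no moment condition on $\|\lb\phi,x^*\rb\|_{L^2(0,1)}$ short of boundedness suffices. The positive result for $p=\infty$ comes from a pathwise criterion. If almost every path of $\phi$ is weakly in $L^2(0,1)$, then \eqref{eq:intro2} with $\xi\in L^0(\O;E)$ is enough. In \umd\ spaces this criterion is also necessary.

The definition of stochastic integrability in \cite{NVW,OV} asks in addition that the integral process be a limit of integrals of step processes. This is automatic if $E$ is \umd\ or has the approximation property, and also if the filtration is generated by the integrator. We show that it is not automatic in general, even for $p=q=\infty$.

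\medskip

\noindent\textbf{Overview:}
The main result is Theorem \ref{thm:main}, in which the powers $t^p$ and $t^q$ are replaced by arbitrary nondecreasing functions. Its negative half consists of Theorems \ref{thm:zero} and \ref{thm:counter}, and its positive half is Theorem \ref{thm:positive}. The characterization in \umd\ spaces is Corollary \ref{cor:umd}. Theorem \ref{thm:AP} gives the example in which approximation by step processes is impossible. The facts on stochastic integration that we need are in the Appendix.

\medskip

\noindent\textbf{Convention:}
Banach spaces are real. We fix a probability space $(\O,\mathscr A,\P)$, a filtration $\F=(\F_t)_{t\in[0,1]}$ satisfying the usual conditions, a separable Hilbert space $H\neq\{0\}$ and a cylindrical $\F$-Brownian motion $W_H$. If $H=\R$ we write $W$ for $W_H$ and identify $\calL(H,E)$ with $E$. The space $L^0$ carries the topology of convergence in probability.

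An \emph{integrand} is a process $\Phi:[0,1]\times\O\to\calL(H,E)$ such that $\Phi h$ is strongly measurable and adapted for all $h\in H$, and such that for each $x^*\in E^*$,
\[S(x^*):=\|\Phi^*x^*\|_{L^2(0,1;H)}<\infty\quad\text{almost surely}.\]
We put $M^{x^*}_t=\int_0^t\Phi^*x^*\,dW_H$. A \emph{terminal value} of $\Phi$ is a $\xi\in L^0(\O;E)$ with $\lb\xi,x^*\rb=M_1^{x^*}$ a.s.\ for each $x^*$. An \emph{indefinite integral} of $\Phi$ is a $\zeta\in L^0(\O;C([0,1];E))$ with $\lb\zeta,x^*\rb=M^{x^*}$ a.s.\ for each $x^*$. Both are unique if they exist. An indefinite integral $\zeta$ is adapted, and $\zeta(1)$ is the terminal value. The term \emph{stochastically integrable} has the same meaning as in \cite{NVW,OV}; see Definition \ref{def:int}.

\section{The range of weak characterizations}\label{sec:main}

Let $\Psi:[0,\infty)\to[0,\infty]$ be nondecreasing with $\Psi(0)=0$. For a nonnegative random variable $f$ we write $f\in L^\Psi$ if $\E\Psi(cf)<\infty$ for some $c>0$. No convexity or growth condition is imposed.

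\begin{theorem}\label{thm:main}
Let $E$ be an infinite dimensional Banach space and let $\Psi,\Theta:[0,\infty)\to[0,\infty]$ be nondecreasing with $\Psi(0)=\Theta(0)=0$. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item Every integrand which satisfies $S(x^*)\in L^\Psi$ for all $x^*\in E^*$, and which has a terminal value $\xi$ with $\|\xi\|\in L^\Theta$, has an indefinite integral.
\item Either $\Psi$ takes the value $\infty$, or
\begin{equation}\label{eq:cond}
\int_1^\infty\frac{\Psi(t)}{t^2}\,dt=\infty\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{\Theta(t)}{t}>0.
\end{equation}
\end{enumerate}
If $E$ is \umd, or $E$ has the approximation property, or $\F$ is the augmented filtration of $W_H$, then these are also equivalent to:
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{2}
\item Every integrand as in {\rm(1)} is stochastically integrable.
\end{enumerate}
\end{theorem}

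The proof is given at the end of Section \ref{sec:weak}. The functions $t\wedge1$, $t^p$ and $\infty\cdot\one_{(1,\infty)}(t)$ give the spaces $L^0$, $L^p$ and $L^\infty$, so we obtain the following.

\begin{corollary}
Let $E$ be an infinite dimensional \umd\ space, for instance a Hilbert space, and let $p,q\in[0,\infty]$. Every integrand which is weakly in $L^p(\O;L^2(0,1;H))$ and has a terminal value in $L^q(\O;E)$ is stochastically integrable if and only if $p=\infty$ or $p,q\geq1$.
\end{corollary}

\begin{remark}\
\begin{enumerate}
\item The two thresholds in \eqref{eq:cond} differ. The function $t/\log(e+t)$ satisfies the condition on $\Psi$ but not the condition on $\Theta$.
\item The additional hypothesis for (3) cannot be omitted. For the space and the filtration of Theorem \ref{thm:AP}, assertion (3) fails even for $L^\Psi=L^\Theta=L^\infty$.
\end{enumerate}
\end{remark}

\section{Counterexamples to weak characterizations}\label{sec:counter}

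In this section $E$ is an arbitrary infinite dimensional Banach space and $H=\R$. We say that an integrand $\phi$ \emph{explodes} if $\phi\one_{[0,t]}$ is stochastically integrable for every $t<1$, but almost surely
\[\sup_{t<1}\Big\|\int_0^t\phi\,dW\Big\|=\infty\qquad\text{and}\qquad\|\phi\|_{L^2(0,1;E)}=\infty.\]
Such an integrand has no indefinite integral, and so it is not stochastically integrable.

The first result sharpens \cite[Theorem 2.2]{OV} to the weak type endpoint and removes all conditions on the space. The second covers the range left open in \cite{OV}.

\begin{theorem}\label{thm:zero}
There is a strongly progressive integrand $\phi$ with terminal value $0$ which explodes and satisfies
\[\lambda\,\P(S(x^*)>\lambda)\leq11\|x^*\|,\qquad\lambda>0,\ x^*\in E^*.\]
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $\Psi,\Theta:[0,\infty)\to[0,\infty)$ be nondecreasing and vanish at $0$, and assume that $\liminf_{t\to\infty}\Theta(t)/t=0$. There is a strongly progressive integrand $\phi$ which explodes and has a terminal value $\xi$, with
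\[\sup_{\|x^*\|\leq1}\E\Psi(S(x^*))<\infty,\qquad\E\Theta(\|\xi\|)<\infty,\qquad\sup_{\lambda>0}\lambda\,\P(\|\xi\|>\lambda)\leq8.\]
\end{theorem}

\begin{remark}
Taking $\Psi(t)=e^t-1$ gives a single counterexample for all $p<\infty$ and $q<1$. Its scalar integrals are martingales with finite moments of every order. The phenomenon is related to the fact that Pettis integrable functions need not have conditional expectations \cite{Ry}. Here the conditional expectations of $\xi$ with respect to all $\F_t$ do exist in the Pettis sense, but they form an unbounded process.
\end{remark}

Both examples come from one construction. As in \cite{OV}, we use the time change of Dudley \cite{Du} on a sequence of disjoint intervals. On each interval we let the integral move in a direction which is chosen at random from a large set, so that a fixed functional is unlikely to detect it.

Let $(d_n)_{n\geq1}$ be positive integers, to be specified later. By Dvoretzky's theorem (see \cite{AK}) there are unit vectors $e_{n,1},\ldots,e_{n,d_n}\in E$ with $\|\sum_ic_ie_{n,i}\|\leq2(\sum_ic_i^2)^{1/2}$ for all real $c_i$. Let $s_n=1-2^{1-n}$ and let $a_n$ be the midpoint of $(s_n,s_{n+1})$. Let $Z_n$ be a function of $W(a_n)-W(s_n)$ which is uniformly distributed on these $d_n$ vectors. By duality,
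\begin{equation}\label{eq:Z}
\|Z_n\|=1,\qquad\E\lb Z_n,x^*\rb^2\leq4\|x^*\|^2/d_n.
\end{equation}
The function $g_n(t)=\int_{a_n}^t(s_{n+1}-s)^{-2}\,ds$ maps $[a_n,s_{n+1})$ onto $[0,\infty)$, and
\[\beta_n(g_n(t))=\int_{a_n}^t(s_{n+1}-s)^{-1}\,dW(s)\]
defines a standard Brownian motion $\beta_n$ on $[0,\infty)$. All the $Z_n$ and $\beta_n$ are independent. Let $\kappa_n$ be the exit time of $\beta_n$ from $(-1,1)$. Given finite stopping times $\sigma_n\geq\kappa_n\wedge1$ for the natural filtrations of the $\beta_n$, put
\begin{equation}\label{eq:phi}
\phi(t)=\sum_{n\geq1}\one_{(a_n,\,g_n^{-1}(\sigma_n)]}(t)\,(s_{n+1}-t)^{-1}Z_n.
\end{equation}
This process is strongly progressive, and
\begin{equation}\label{eq:S}
S(x^*)^2=\sum_{n\geq1}\sigma_n\lb Z_n,x^*\rb^2.
\end{equation}

\begin{lemma}\label{lem:explode}
Assume that
\begin{enumerate}[\rm(i)]
\item $S(x^*)<\infty$ a.s.\ for each $x^*\in E^*$;
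\item almost surely, $\beta_n(\sigma_n)=0$ for all but finitely many $n$;
\item $\sum_n\P(\sup_{u\leq\sigma_n}|\beta_n(u)|\geq\ell)=\infty$ for each integer $\ell\geq1$.
\end{enumerate}
Then $\phi$ explodes and has the terminal value $\xi=\sum_n\beta_n(\sigma_n)Z_n$.
\end{lemma}

\begin{proof}
On $[0,s_{n+1}]$ the process $\phi$ takes values in a finite dimensional space and has square integrable paths. Hence it is stochastically integrable there, and
\[\int_0^t\phi\,dW=\sum_{k<n}\beta_k(\sigma_k)Z_k+\beta_n(g_n(t)\wedge\sigma_n)Z_n,\qquad t\in[a_n,s_{n+1}).\]
By (ii) the sum over $k<n$ equals $\xi$ for large $n$. By (i) each $M^{x^*}$ is continuous at $1$, so $M_1^{x^*}=\lim_nM_{s_n}^{x^*}=\lb\xi,x^*\rb$. By (iii), independence and the Borel--Cantelli lemma, the last term of the display is a.s.\ unbounded. Finally, $\|\phi\|_{L^2(0,1;E)}^2=\sum_n\sigma_n\geq\sum_n\kappa_n\wedge1=\infty$ a.s.
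\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Take $d_n=4^n$, and let $\sigma_n$ be the first zero of $\beta_n$ after it has hit $1$. Then $\beta_n(\sigma_n)=0$ and $\P(\sup_{u\leq\sigma_n}\beta_n(u)\geq\ell)=1/\ell$, so (ii) and (iii) hold and $\xi=0$. Since $\sigma_n$ is the sum of two independent passage times over distance $1$, we have $\E\exp(-c^2\sigma_n/2)=e^{-2|c|}$ for $c\in\R$. Conditioning on $(Z_n)$ in \eqref{eq:S} and using \eqref{eq:Z}, we get
\[\E\exp\Big(-\frac{S(x^*)^2}{2\lambda^2}\Big)=\E\exp\Big(-\frac2\lambda\sum_n|\lb Z_n,x^*\rb|\Big)\geq1-\frac{4\|x^*\|}{\lambda}.\]
Therefore $(1-e^{-1/2})\P(S(x^*)>\lambda)\leq4\|x^*\|/\lambda$. This gives the stated estimate, and also (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
{\em Step 1:} We choose the stopping times. Let $t_0=0$ and choose $t_1\geq4$ and $t_{n+1}\geq2t_n$ with $\Theta(t_n)\leq2^{-n}t_n$ for all $n\geq1$. Put $b_n=t_n-t_{n-1}\geq t_n/2$ and
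\[\sigma_n'=\inf\big\{u\geq\kappa_n:|\beta_n(u)|\in\{0,b_n\}\big\}.\]
For $1\leq\ell\leq b_n$, the process $|\beta_n|$ reaches $\ell$ by time $\sigma'_n$ with probability $1/\ell$. Choose $T_n\geq1$ with $\P(\sigma_n'>T_n)\leq1/b_n$ and let $\sigma_n=\sigma_n'\wedge T_n$. Then $|\beta_n(\sigma_n)|\leq b_n$ and
\[\P(\beta_n(\sigma_n)\neq0)\leq\frac2{b_n}\leq\frac4{t_n},\qquad\P\Big(\sup_{u\leq\sigma_n}|\beta_n(u)|\geq\ell\Big)\geq\frac1\ell-\frac1{b_n}\quad(1\leq\ell\leq b_n).\]
Thus (ii) and (iii) hold. Let $N$ be the last $n$ with $\beta_n(\sigma_n)\neq0$, and $N=0$ if there is none. Then $\|\xi\|\leq b_1+\dots+b_N=t_N$, and hence
\[\E\Theta(\|\xi\|)\leq\sum_{n\geq1}\frac{4\Theta(t_n)}{t_n}\leq4,\qquad\P(\|\xi\|>\lambda)\leq\sum_{t_n>\lambda}\frac4{t_n}\leq\frac8\lambda.\]
These bounds do not depend on $(d_n)$.

{\em Step 2:} We choose the dimensions. Let $L_n=(1+T_1+\dots+T_n)^{1/2}$ and $L_0=1$, and take
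\[d_n\geq4^{n+1}T_n(1+\Psi(L_n)).\]
Fix $\|x^*\|\leq1$ and let $G_n=\{T_n\lb Z_n,x^*\rb^2>2^{-n}\}$. By \eqref{eq:Z} and Markov's inequality, $\P(G_n)\leq2^{-n}(1+\Psi(L_n))^{-1}$. So almost surely only finitely many $G_n$ occur. Let $N'$ be the last index for which $G_n$ occurs, and $N'=0$ if there is none. Since $\sigma_n\leq T_n$ and $|\lb Z_n,x^*\rb|\leq1$, formula \eqref{eq:S} gives $S(x^*)\leq L_{N'}$. Thus (i) holds, and
\[\E\Psi(S(x^*))\leq\Psi(1)+\sum_{n\geq1}\P(G_n)\Psi(L_n)\leq\Psi(1)+1.\]
Lemma \ref{lem:explode} completes the proof.
\end{proof}

\section{Weak characterizations of stochastic integrability}\label{sec:weak}

The positive results need no geometric assumption on $E$.

\begin{theorem}\label{thm:positive}
Let $E$ be a Banach space and let $\Phi$ be an integrand with a terminal value $\xi\in L^0(\O;E)$. Then $\Phi$ has an indefinite integral under each of the following conditions:
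\begin{enumerate}[\rm(a)]
\item For almost every $\omega$ one has $\Phi(\cdot,\omega)^*x^*\in L^2(0,1;H)$ for all $x^*\in E^*$.
\item $\xi\in L^1(\O;E)$, and $\liminf_{\lambda\to\infty}\lambda\,\P(S(x^*)>\lambda)=0$ for each $x^*\in E^*$.
\end{enumerate}
Condition {\rm(a)} holds whenever $S(x^*)\in L^\infty(\O)$ for each $x^*\in E^*$.
\end{theorem}

Condition (a) differs from the definition of an integrand only in that the null set does not depend on $x^*$; compare \cite[Example 2.9]{NVW}. In \umd\ spaces this is the only obstruction.

\begin{corollary}\label{cor:umd}
Let $E$ be a \umd\ space. An integrand is stochastically integrable if and only if it has a terminal value in $L^0(\O;E)$ and satisfies {\rm(a)}.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:positive} with Propositions \ref{prop:umd} and \ref{prop:approx}.
\end{proof}

\begin{remark}
In general Banach spaces (a) is not necessary. In \eqref{eq:phi} take $\sigma_n=\kappa_n$ and replace $Z_n$ by $(\log(n+2))^{-1/4}e_n$, where $(e_n)$ is the standard basis of $c_0$. The integrals of the partial sums converge uniformly, so $\phi$ is stochastically integrable. But $\sup_nS(e_n^*)=\infty$ a.s.\ by the Borel--Cantelli lemma, because $\P(\kappa_n>u)\geq ce^{-Cu}$ for some $c,C>0$. By the closed graph theorem, (a) fails.
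\end{remark}

We need two lemmas. Call a sequence $(A_n)$ of nonempty finite subsets of $E^*$ \emph{null} if $\max_{x^*\in A_n}|\lb x,x^*\rb|\to0$ for every $x\in E$. Its union is then bounded, by the uniform boundedness principle. For a finite set $A\subseteq E^*$ write
\[M(A)=\max_{x^*\in A}\,\sup_{t\in[0,1]}|M_t^{x^*}|.\]

\begin{lemma}\label{lem:null}
Let $E$ be separable and let $\Phi$ be an integrand. If $M(A_n)\to0$ in probability for every null sequence $(A_n)$, then $\Phi$ has an indefinite integral.
\end{lemma}

\begin{proof}
By the Banach--Mazur theorem we may regard $E$ as a closed subspace of $G=C[0,1]$. Let $P_n$ be the partial sum projections of a Schauder basis of $G$. The integrand $P_n\Phi$ has finite dimensional range, so it has an indefinite integral $\zeta_n$ in $G$.

Let $m_k,n_k\to\infty$ and put $Q_k=P_{n_k}-P_{m_k}$. Choose a finite set $C_k$ in the unit ball of $G^*$ such that $\|g\|\leq2\max_{g^*\in C_k}|\lb g,g^*\rb|$ on the range of $Q_k$. The sets $A_k=\{(Q_k^*g^*)|_E:g^*\in C_k\}$ form a null sequence, because $Q_kx\to0$ for all $x$. Hence
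\[\sup_t\|\zeta_{n_k}(t)-\zeta_{m_k}(t)\|\leq2M(A_k)\to0\quad\text{in probability}.\]
Thus $(\zeta_n)$ is Cauchy in $L^0(\O;C([0,1];G))$. Let $\zeta$ be its limit.

For $g^*\in G^*$ the singletons $\{(P_n^*g^*-g^*)|_E\}$ form a null sequence, so $\lb\zeta,g^*\rb=M^{g^*|_E}$ a.s. In particular $\lb\zeta,g^*\rb=0$ a.s.\ if $g^*$ annihilates $E$. Since $G/E$ is separable, $E$ is the intersection of the kernels of countably many such functionals. So $\zeta$ takes values in $E$ a.s., and by the Hahn--Banach theorem it is the indefinite integral of $\Phi$.
\end{proof}

The second lemma is known. It goes back to Az\'ema, Gundy and Yor \cite{AGY}, and in this form it is contained in the work of Takaoka \cite{Ta}. We include a short proof.

\begin{lemma}\label{lem:scalar}
Let $M$ be a real continuous local martingale on $[0,1]$ with $M_0=0$ and $\E|M_1|<\infty$. If $\liminf_{\lambda\to\infty}\lambda\,\P([M]_1>\lambda^2)=0$, then $M_s=\E(M_1|\F_s)$ for all $s$.
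\end{lemma}

\begin{proof}
Let $A\in\F_s$ be a set on which $M_s$ is bounded, and put $N_t=\one_A(M_t-M_{t\wedge s})$. It suffices to show that $\E N_1=0$. By It\^o's formula, $U=\lambda\sin(N/\lambda)\exp([N]/(2\lambda^2))$ is a local martingale. If we stop it when $[N]$ exceeds $\lambda^2$, it is bounded by $\sqrt e\,\lambda$ and has mean zero. Hence
\[\big|\E\big(U_1\one_{\{[N]_1\leq\lambda^2\}}\big)\big|\leq\sqrt e\,\lambda\,\P([M]_1>\lambda^2).\]
The random variable on the left is dominated by $\sqrt e\,|N_1|$ and tends to $N_1$ as $\lambda\to\infty$. The right-hand side tends to $0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
{\em Step 1:} By strong measurability we may assume that $E$ is separable. Define pointwise on $\O$
\[S_*=\sup_{\|x^*\|\leq1}S(x^*).\]
For fixed $\omega$, Fatou's lemma shows that $x^*\mapsto S(x^*)$ is weak$^*$ sequentially lower semicontinuous. So the supremum may be taken over a countable weak$^*$ dense subset of the unit ball, and $S_*$ is measurable. By the closed graph theorem, applied for fixed $\omega$, condition (a) is equivalent to $S_*<\infty$ a.s.

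If $S(x^*)\in L^\infty(\O)$ for each $x^*$, then $x^*\mapsto\Phi^*x^*$ has closed graph as a map from $E^*$ to the Banach space $L^\infty(\O;L^2(0,1;H))$. It is therefore bounded, and using the countable set above we get $S_*\in L^\infty(\O)$. This proves the last assertion of the theorem.

It remains to verify the hypothesis of Lemma \ref{lem:null}. Let $(A_n)$ be null. We may assume that each $A_n$ is symmetric and contained in the unit ball.

{\em Step 2:} Assume (a). Fix $\lambda,L>0$ and put
\[\tau_n=\inf\Big\{t:\max_{x^*\in A_n}M_t^{x^*}\geq\lambda\Big\}\wedge1,\qquad\Gamma_n=\{M(A_n)\geq\lambda\},\qquad\O_L=\{S_*\leq L\}.\]
On $\Gamma_n$ let $y_n^*$ be the first element $x^*$ of $A_n$, in a fixed enumeration, with $M_{\tau_n}^{x^*}=\lambda$. Off $\Gamma_n$ let $y_n^*=0$. Then $y_n^*$ is $\F_{\tau_n}$-measurable and takes finitely many values. Define
\[\rho_n=\inf\Big\{t\geq\tau_n:\int_{\tau_n}^t\|\Phi^*y_n^*\|_H^2\,ds>L^2\Big\}\wedge1,\qquad\psi_n=\one_{(\tau_n,\rho_n]}\Phi^*y_n^*.\]
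The processes $\psi_n$ are adapted and bounded by $L$ in $L^2([0,1]\times\O;H)$. For each $h\in H$ we have pointwise
\[|\lb\psi_n,h\rb_H|\leq\max_{x^*\in A_n}|\lb\Phi h,x^*\rb|\to0.\]
A bounded sequence in a scalar $L^2$-space which tends to $0$ pointwise tends to $0$ weakly. Hence $\psi_n\to0$ weakly in $L^2([0,1]\times\O;H)$. By the It\^o isometry,
\begin{equation}\label{eq:weak}
N_n:=\int_0^1\psi_n\,dW_H\to0\quad\text{weakly in }L^2(\O).
\end{equation}
On $\O_L$ we have $\rho_n=1$, and therefore
\[\one_{\O_L}N_n=\one_{\O_L}\lb\xi,y_n^*\rb-\lambda\one_{\O_L\cap\Gamma_n}.\]
This identity shows that $\one_{\O_L}\lb\xi,y_n^*\rb$ is bounded in $L^2(\O)$. It tends to $0$ pointwise because $(A_n)$ is null, so its expectation tends to $0$. Taking expectations and using \eqref{eq:weak}, we find $\P(\O_L\cap\Gamma_n)\to0$. Thus $\limsup_n\P(\Gamma_n)\leq\P(S_*>L)$. Letting $L\to\infty$ shows that $M(A_n)\to0$ in probability.

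{\em Step 3:} Assume (b). By Lemma \ref{lem:scalar} each $M^{x^*}$ is a martingale. So $\max_{x^*\in A_n}|M^{x^*}|$ is a continuous submartingale, and by Doob's inequality and dominated convergence,
\[\lambda\,\P(M(A_n)\geq\lambda)\leq\E\max_{x^*\in A_n}|\lb\xi,x^*\rb|\to0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(2)$\Rightarrow$(1): If $\Psi$ takes the value $\infty$, then $L^\Psi\subseteq L^\infty$ and Theorem \ref{thm:positive}(a) applies. Now let $\Psi$ be finite and assume \eqref{eq:cond}. The condition on $\Theta$ gives $\xi\in L^1(\O;E)$. Let $f=cS(x^*)$ satisfy $\E\Psi(f)<\infty$. Suppose that there are $\delta>0$ and $t_0\geq1$ with $\P(f>t)\geq\delta/t$ for all $t\geq t_0$. Since $\Psi$ is nondecreasing, comparing tails gives
\[\E\Psi(f)\geq\delta\int_{t_0}^\infty\Psi(t)t^{-2}\,dt=\infty,\]
a contradiction. So Theorem \ref{thm:positive}(b) applies.

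(1)$\Rightarrow$(2): Fix a unit vector $h\in H$. A counterexample $\phi$ for $W=W_Hh$ gives the counterexample $h\otimes\phi$ for $W_H$. Suppose that (2) fails, so that $\Psi$ is finite. If the integral in \eqref{eq:cond} converges, take $\phi$ from Theorem \ref{thm:zero}. For $\|x^*\|\leq1$, comparing tails gives $\E\Psi(S(x^*))\leq11\int_{11}^\infty\Psi(t)t^{-2}\,dt<\infty$, so (1) fails. If the integral diverges, then $\liminf_{t\to\infty}\Theta(t)/t=0$. In this case $\Theta$ is finite, and (1) fails by Theorem \ref{thm:counter}.

The equivalence of (1) and (3) follows from Proposition \ref{prop:approx}.
\end{proof}

\section{A counterexample to approximation by step processes}\label{sec:AP}

We now show that an indefinite integral need not be a limit of integrals of step processes.

\begin{theorem}\label{thm:AP}
Let $\F$ be the augmented filtration of a two dimensional Brownian motion. There exist a separable Banach space $E$, a real $\F$-Brownian motion $W$ and a strongly progressive process $\phi\in L^\infty(\O;L^2(0,1;E))$ such that $\phi$ has a uniformly bounded indefinite integral but is not stochastically integrable in $E$.
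\end{theorem}

\begin{remark}\
\begin{enumerate}
\item The space $E$ is a closed subspace of $C(\Delta)$ for a compact metric space $\Delta$. By Proposition \ref{prop:approx}, $\phi$ is stochastically integrable in $C(\Delta)$. So stochastic integrability does not pass to a closed subspace which contains the values of the integrand.
\item By the same proposition, $E$ fails the approximation property. Our construction is self-contained, but it uses ideas from that subject. The obstruction is a continuous kernel with nonzero trace, as in Grothendieck's formulation of the approximation problem (see \cite[Section 1.e]{LT}). It is obtained by telescoping, as in the counterexamples of Enflo \cite{En} and Davie \cite{Da}. The functions $h_r$ below are hash functions in the spirit of \cite{CW}. The dependence of each level on the past of the next level resembles Tsirelson's equation \cite{Ts}.
\end{enumerate}
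\end{remark}

For $n\geq1$ let $D_n=\{(2i-1)2^{-n}:1\leq i\leq2^{n-1}\}$ and $q_n=4^{n+5}$. Put $D=\bigcup_nD_n$ and
\[\Delta=\prod_{n\geq1}\prod_{r\in D_n}\big(\{-1,1\}\times\{1,\ldots,q_n\}\times\{-1,1\}\big).\]
Let $\mu$ be the product of the uniform measures. We write points of $\Delta$ as $v=(v_r)_{r\in D}$ with $v_r=(x_r,y_r,z_r)$, and use primes for the coordinates of a second point $v'$. The coordinates are ordered by the value of $r$, and for equal $r$ in the order $x_r,y_r,z_r$.

For $r\in D_n$ let
\[u_r(v)=\big(v_s:s\in D_1\cup\dots\cup D_{n+1},\ s<r\big).\]
It ranges over a set $U_r$ with at most $(4q_{n+1})^{2^{n+1}}$ elements. There is a function $h_r:\{1,\ldots,q_n\}\times U_r\to\{0,1\}$ such that
\begin{equation}\label{eq:hash}
p_r(u,u'):=q_n^{-1}\#\{y:h_r(y,u)=1,\ h_r(y,u')=0\}\geq\tfrac18\qquad\text{whenever }u\neq u'.
\end{equation}
Indeed, choose the values of $h_r$ by independent fair coin tosses. For $u\neq u'$, the number $p_r(u,u')$ is an average of $q_n$ independent indicators of mean $1/4$. By Hoeffding's inequality it is less than $1/8$ with probability at most $e^{-q_n/32}$. Moreover $(\#U_r)^2e^{-q_n/32}<1$, because $(n+7)\log4<2^{n+3}$.

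Put $\alpha_r(v)=h_r(y_r,u_r(v))$. Let $Y$ be the closed linear span in $L^2(\mu)$ of the functions
\begin{equation}\label{eq:Y}
f\cdot\big(\one_{\{y_r=j\}}-q_n^{-1}\big)\qquad\text{and}\qquad g\cdot(1-\alpha_r)z_r.
\end{equation}
Here $n\geq1$, $r\in D_n$ and $1\leq j\leq q_n$, while $f$ depends on finitely many coordinates preceding $y_r$ and $g$ depends on finitely many coordinates preceding $z_r$. The space in Theorem \ref{thm:AP} is
\[E=Y\cap C(\Delta),\]
with the supremum norm. It is closed in $C(\Delta)$.

Let $m_n(v,v')$ be the smallest $r\in D_1\cup\dots\cup D_n$ with $v_r\neq v_r'$, and let $m_n(v,v')=1$ if there is none. Then $m_{n+1}\leq m_n$. Every interval $(0,\varepsilon)$ contains infinitely many points of $D$, so
\begin{equation}\label{eq:m}
m_n(v,\cdot)=m_n(\cdot,v)\to0\quad\mu\text{-almost everywhere, for each }v\in\Delta.
\end{equation}

\begin{lemma}\label{lem:kernel}
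There are functions $F_r,G_r:\Delta\times\Delta\to[-8,8]$, $r\in D$, each depending on finitely many coordinates, with the following properties:
\begin{enumerate}[\rm(i)]
\item $F_r(v,\cdot)$ and $G_r(v,\cdot)$ belong to $E$ for every $v$.
\item $F_r(v,\cdot)$ depends only on coordinates of $v$ preceding $x_r$, and $G_r(v,\cdot)$ only on coordinates of $v$ preceding $z_r$. Moreover $G_r(v,\cdot)=0$ if $\alpha_r(v)=0$.
\item With $k_n=2^{1-n}\sum_{r\in D_n}(x_rF_r+z_rG_r)$, the functions $K_N=m_{N+1}+\sum_{n=1}^Nk_n$ converge uniformly on $\Delta\times\Delta$ to a continuous function $k$.
\item $k(v,\cdot)\in E$ and $k(v,v)=1$ for every $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r\in D_n$ and write $u=u_r(v)$, $u'=u_r(v')$. Let $c_r=\one_{\{m_{n+1}<r\leq m_n\}}$. This is a function of $(u,u')$, and $c_r=1$ implies $u\neq u'$. For $1\leq y\leq q_n$ put
\[w_r(y)=p_r(u,u')^{-1}\one_{\{h_r(y,u)=1,\ h_r(y,u')=0\}}\quad\text{if }c_r=1,\]
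and $w_r(y)=0$ if $c_r=0$. By \eqref{eq:hash} we have $0\leq w_r\leq8$, and $q_n^{-1}\sum_yw_r(y)=c_r$. Define
\[F_r(v,v')=x_r'\big(c_r-w_r(y_r')\big),\qquad G_r(v,v')=z_r'\,\one_{\{y_r=y_r'\}}w_r(y_r').\]
Then
\[F_r=-\sum_{j=1}^{q_n}x_r'w_r(j)\big(\one_{\{y_r'=j\}}-q_n^{-1}\big),\]
so $F_r(v,\cdot)$ is a sum of functions of the first kind in \eqref{eq:Y}. If $G_r(v,v')\neq0$, then $\alpha_r(v)=1$ and $\alpha_r(v')=0$. So $G_r(v,\cdot)$ is of the second kind in \eqref{eq:Y}. This proves (i) and (ii).

For (iii) fix $v,v'$ and $n$. We have
\[x_rF_r+z_rG_r=c_r\qquad\text{if }c_r=0\text{ or }v_r=v_r'.\]
Indeed, in the first case all terms vanish, and in the second the left side is $(c_r-w_r(y_r))+w_r(y_r)$. If $c_r=1$ and $v_r\neq v_r'$, then $r=m_n$. So the identity fails for at most one $r\in D_n$, and then by at most $17$. The points of $D_n$ are equally spaced with step $2^{1-n}$. Hence $\sum_{r\in D_n}c_r$, the number of these points in $(m_{n+1},m_n]$, differs from $2^{n-1}(m_n-m_{n+1})$ by at most $1$. It follows that
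\[|K_n-K_{n-1}|=|k_n-(m_n-m_{n+1})|\leq18\cdot2^{1-n}.\]
Each $K_n$ depends on finitely many coordinates and is therefore continuous. This proves (iii).

If $v=v'$, then all $m_n$ equal $1$ and all $c_r$ vanish, so $k(v,v)=1$. By \eqref{eq:m}, $k(v,\cdot)$ is the limit in $L^2(\mu)$ of $\sum_{n\leq N}k_n(v,\cdot)\in Y$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AP}]
{\em Step 1: The integrator.} Let $(W_1,W_2)$ be the Brownian motion generating $\F$. Let $(I_r)_{r\in D}$ be disjoint open intervals in $(0,1)$ such that $I_s$ lies to the left of $I_r$ if $s<r$; the gaps of the Cantor set will do. Divide $I_r$ into three consecutive intervals $I_r^x,I_r^y,I_r^z$ of equal length. Let $V$ be a $\Delta$-valued random variable with law $\mu$ whose coordinates $x_r(V),y_r(V),z_r(V)$ are functions of the increments of $W_1$ over $I_r^x,I_r^y,I_r^z$ respectively. All coordinates preceding a given one are then known at the left endpoint of its interval.

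Let $a=1$ on $I_r^x$, $a=\alpha_r(V)$ on $I_r^z$, and $a=0$ at all other times. This process is predictable and $\{0,1\}$-valued. By L\'evy's theorem,
\[W=\int_0^\cdot a\,dW_1+\int_0^\cdot(1-a)\,dW_2\]
is an $\F$-Brownian motion. We claim that
\begin{equation}\label{eq:orth}
\E\Big(e(V)\int_0^1\psi\,dW\Big)=0\qquad\text{for all }e\in Y\text{ and adapted }\psi\in L^2([0,1]\times\O).
\end{equation}
It suffices to consider $e$ as in \eqref{eq:Y}. By It\^o's representation theorem, applied on $I_r^y$ or $I_r^z$, we have $e(V)=\int_0^1\chi\,dW_1$. Here $\chi$ is square integrable, and it is supported in $I_r^y$ for the first kind and in $I_r^z\times\{\alpha_r(V)=0\}$ for the second. In both cases $a\chi=0$. The expectation in \eqref{eq:orth} equals $\E\int_0^1a\chi\psi\,dt=0$.

{\em Step 2: The integrand.} By the same representation theorem there is a predictable $\theta$ with
\[x_r(V)=\int_{I_r^x}\theta\,dW_1,\qquad z_r(V)=\int_{I_r^z}\theta\,dW_1,\qquad\E\int_{I_r^x}\theta^2\,dt=\E\int_{I_r^z}\theta^2\,dt=1\]
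for all $r$. For $r\in D_n$ define
\[\phi_0=2^{1-n}\theta\,F_r(V,\cdot)\ \text{ on }I_r^x,\qquad\phi_0=2^{1-n}\theta\,G_r(V,\cdot)\ \text{ on }I_r^z,\]
and let $\phi_0=0$ at all other times. By Lemma \ref{lem:kernel}(i) and (ii), $\phi_0$ is a strongly progressive $E$-valued process with $a\phi_0=\phi_0$. Its scalar integrals with respect to $W$ and $W_1$ therefore agree. Also
\[\E\int_0^1\|\phi_0\|^2\,dt\leq\sum_{n\geq1}2^{n-1}\cdot2\cdot64\cdot4^{1-n}<\infty.\]

Every functional on $E$ is given by a finite signed measure $\nu$ on $\Delta$. We have
\[\sum_{n\leq N}\sum_{r\in D_n}\int_{I_r}\lb\phi_0,\nu\rb\,dW=\sum_{n\leq N}\lb k_n(V,\cdot),\nu\rb=\lb K_N(V,\cdot),\nu\rb-\lb m_{N+1}(V,\cdot),\nu\rb.\]
As $N\to\infty$ the left side converges in $L^2(\O)$ to $\int_0^1\lb\phi_0,\nu\rb\,dW$. The last term on the right tends to $0$ in $L^1(\O)$, by \eqref{eq:m}, Fubini's theorem and dominated convergence. So $\phi_0$ has the bounded terminal value $\xi_0=k(V,\cdot)$. By Theorem \ref{thm:positive}(a) it has an indefinite integral $\zeta_0$. The scalar integrals are square integrable martingales, so $\zeta_0(t)=\E(\xi_0|\F_t)$, and $\zeta_0$ is uniformly bounded.

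{\em Step 3: The obstruction.} For $\eta\in L^1(\O;E)$ let $\Lambda\eta=\E\lb\eta,\delta_V\rb$, the mean of the random function $\eta$ evaluated at the random point $V$. Then $|\Lambda\eta|\leq\E\|\eta\|$, and $\Lambda\xi_0=\E k(V,V)=1$. Put $\rho=\inf\{t:\int_0^t\|\phi_0\|^2\,ds>L\}\wedge1$. For large $L$ we have $\Lambda\zeta_0(\rho)>1/2$, by dominated convergence. Fix such an $L$ and let $\phi=\one_{[0,\rho]}\phi_0$. Then $\phi\in L^\infty(\O;L^2(0,1;E))$, and $\phi$ has the bounded indefinite integral $\zeta=\zeta_0(\cdot\wedge\rho)$, with $\Lambda\zeta(1)>1/2$.

Suppose that $\phi$ is stochastically integrable in $E$. Then there are $E$-valued finite rank step processes whose integrals $\zeta_n$ converge to $\zeta$ uniformly in probability. Let
\[\tau_n=\inf\{t:\|\zeta_n(t)-\zeta(t)\|\geq1/4\}\wedge1.\]
The random variable $\zeta_n(\tau_n)$ is a finite sum of terms $e\int_0^1\psi\,dW$ with $e\in E$ and $\psi$ bounded and adapted. By \eqref{eq:orth}, $\Lambda\zeta_n(\tau_n)=0$, and so $|\Lambda\zeta(\tau_n)|\leq1/4$. On the other hand $\P(\tau_n=1)\to1$ and $\zeta$ is bounded, so $\Lambda\zeta(\tau_n)\to\Lambda\zeta(1)>1/2$. This contradiction proves the theorem.
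\end{proof}

\appendix

\section{Stochastic integration}

A \emph{finite rank step process} is a linear combination of processes $\one_{(s,t]\times A}\,h\otimes x$ with $0\leq s<t\leq1$, $A\in\F_s$, $h\in H$ and $x\in E$. Its integral is defined by linearity in the usual way. Let $\I$ be the closure in $L^0(\O;C([0,1];E))$ of the integral processes of finite rank step processes.

\begin{definition}\label{def:int}
An integrand is \emph{stochastically integrable} if it has an indefinite integral which belongs to $\I$.
\end{definition}

This is equivalent to \cite[Definition A.1]{OV}. That definition allows strongly $\F_s$-measurable coefficients, which can be approximated by simple ones. It also asks that the approximating processes satisfy $\Phi_n^*x^*\to\Phi^*x^*$ in $L^0(\O;L^2(0,1;H))$. This follows from the convergence of the integrals, by \cite[Proposition 17.6]{Ka}. By the scalar theory, every integrand with values in $\calL(H,E_0)$ for a finite dimensional subspace $E_0\subseteq E$ is stochastically integrable.

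The following result is contained in \cite[Theorem 5.9 and Lemma 2.7]{NVW}; see also \cite[Theorem 4.1]{OV}.

\begin{proposition}\label{prop:umd}
Let $E$ be a \umd\ space and let $\Phi$ be an integrand with an indefinite integral. Then $\Phi$ is stochastically integrable, and for almost every $\omega$ the path $\Phi(\cdot,\omega)$ represents a $\gamma$-radonifying operator from $L^2(0,1;H)$ to $E$. In particular, condition {\rm(a)} of Theorem \ref{thm:positive} holds.
\end{proposition}

\begin{proposition}\label{prop:approx}
Assume that $E$ is \umd, or that $E$ has the approximation property, or that $\F$ is the augmented filtration of $W_H$. Then every integrand with an indefinite integral $\zeta$ is stochastically integrable.
\end{proposition}

\begin{proof}
The first case is Proposition \ref{prop:umd}.

Let $E$ have the approximation property and let $\varepsilon>0$. The law of $\zeta$ is tight, so there is a compact set $K\subseteq E$ which contains the whole path of $\zeta$ with probability at least $1-\varepsilon$. Choose a finite rank operator $T$ on $E$ with $\|Tx-x\|\leq\varepsilon$ on $K$. Then $T\zeta$ is the integral of $T\Phi$, so $T\zeta\in\I$. Also $\P(\sup_t\|T\zeta(t)-\zeta(t)\|>\varepsilon)\leq\varepsilon$. Hence $\zeta\in\I$.

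Finally, let $\F$ be generated by $W_H$. Since $\I$ is closed, by stopping we may assume that $\zeta$ is a bounded martingale. Approximate $\zeta(1)$ in $L^2(\O;E)$ by finite sums $\sum_if_ix_i$ with $x_i\in E$ and $f_i\in L^2(\O,\F_1)$ of mean zero. By It\^o's representation theorem the martingales $\sum_i\E(f_i|\F_t)x_i$ belong to $\I$. By Doob's inequality they converge to $\zeta$.
\end{proof}

\end{document}
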